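\documentclass[fleqn,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}(\Z^2)}
\newcommand{\setcond}[2]{\left\{#1\,:\,#2\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the reconstruction theorem\\ for planar lattice-convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covariogram of a finite set $K\subseteq\Z^2$ records how many points $K$ shares with each of its translates. Averkov and Langfeld proved that it determines the set of lattice points of a convex lattice polygon, up to translations and reflections, if all edges and all nonzero differences between parallel edges are long in terms of the edge directions. We give a short, self-contained proof of this theorem with the same bound. Once the edge lengths have been read off, two competing sets are told apart by one difference of two values of the covariogram. The proof also shows that an edge with a parallel partner need not be long.
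\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 52C05; Secondary: 05B10, 52A10.

\smallskip
\noindent\emph{Key words and phrases.} Covariogram, discrete tomography, homometric sets, lattice-convex set, lattice polygon, Matheron's problem.

\section{Introduction}

Tomography asks how much of an object can be recovered from indirect measurements. In a diffraction experiment the measurements amount to the autocorrelation of the object, which in the case of a set is called its \emph{covariogram}. Translations and reflections (always meaning reflections in a point) leave these data unchanged, so at best a set is determined up to such maps.

The covariogram of a convex body $K\subseteq\R^d$ assigns to a vector $u$ the volume of $K\cap(K+u)$. Matheron's problem asks whether it determines $K$. Nagel \cite{Nag93} showed that it does for convex polygons, and Bianchi \cite{Bia02} found a shorter proof. The answer is positive for all planar convex bodies \cite{AB09} and negative for $d\ge4$ \cite{Bia05}. A positive answer for $d=3$ is given in the recent preprint \cite{LLSY26}.

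In the discrete problem, $K$ is a finite subset of $\Z^2$ and
\[
 g_K(u):=|K\cap(K+u)|\qquad(u\in\Z^2).
\]
The role of convex bodies is played by the class $\KK$ of finite sets that are not contained in a line and are \emph{lattice-convex}, that is, contain all lattice points of their convex hull. Examples of Daurat, G\'erard and Nivat \cite{DGN05} and of Gardner, Gronchi and Zong \cite{GGZ05} show that uniqueness can fail in $\KK$. Averkov and Langfeld studied such examples further in \cite{AL12,AL16}. In the positive direction, they proved in \cite{AL12} that $K\in\KK$ is determined by $g_K$ under an explicit condition on its edges (Theorem~\ref{thm:AL} below).

Their proof, the only one we know of, follows the scheme of \cite{Bia02}. It recovers the pairs of opposite faces and then, in several cases, the supporting cones at all vertices. A further case analysis describes the maximal boundary arcs shared by two solutions, and a last step deduces that two essentially different solutions would be centrally symmetric.

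We keep only the first of these steps. It shows that a second solution arises from $K$ by moving, for some directions but not for all, the longer face to the opposite side. We take two neighbouring directions that are treated differently and use them as coordinate axes. One count of vertical lattice lines then separates the two covariograms. No supporting cones or maximal arcs occur, and vertices and edges are treated alike.

Section~\ref{sec:results} contains the notation, the theorem of Averkov and Langfeld, and the slightly stronger statement that our argument yields. The proofs are in Section~\ref{sec:proof}.

\section{Results and open questions}\label{sec:results}

We use the notation of \cite{AL12}. The origin is $o$, the convex hull of $K$ is $\overline K$, and $DK:=K+(-K)$. The family of all translates of $K$ and of $-K$ is written $[K]$. A nonzero lattice vector is \emph{primitive} if its components are coprime.

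For a finite set $K$ and $u\ne o$, let $F(K,u)$ be the set of points of $K$ whose scalar product with $u$ is largest. For $K\in\KK$, let $U(K)$ be the set of primitive vectors $u$ with $|F(K,u)|>1$. These are the primitive outer normals of the edges of $\overline K$. With $u$ ranging over $\Z^2\setminus\{o\}$ and $\min\emptyset=\infty$, put
\begin{align*}
 m'(K)&:=\min\setcond{|F(K,u)|}{u\in U(K)},\\
 m''(K)&:=\min\setcond{|F(K,u)|-|F(K,-u)|+1}{|F(K,u)|>|F(K,-u)|>1},\\
 m(K)&:=\min\{m'(K),m''(K)\}.
\end{align*}
The \emph{discrepancy} $\delta(K)\ge1$ is the largest of the nonzero numbers $|\det(u,u')|$, with $u,u'\in U(K)$, divided by the smallest.

\begin{theorem}[{Averkov and Langfeld \cite[Theorem~2.1]{AL12}}]\label{thm:AL}
Let $K,L\in\KK$ satisfy $g_K=g_L$. The covariogram determines $m'(K)$, $m''(K)$, $m(K)$, $U(K)\cup U(-K)$ and $\delta(K)$. If $m(K)\ge\delta(K)^2+\delta(K)+1$, then $[K]=[L]$.
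\end{theorem}

Our proof uses only the differences between opposite faces. Put
\[
 \mu(K):=\min\setcond{|F(K,u)|-|F(K,-u)|}{|F(K,u)|>|F(K,-u)|}.
\]

\begin{theorem}\label{thm:mu}
Let $K,L\in\KK$ satisfy $g_K=g_L$. If $\mu(K)\ge\delta(K)^2+\delta(K)$, then $[K]=[L]$.
\end{theorem}

\begin{remark}
One always has $\mu(K)\ge m(K)-1$, and the gap can be arbitrarily large. For instance, let $\overline K$ be the sum of the triangle with vertices $o,(n,0),(0,n)$ and the segment $[o,(1,1)]$. Then $\delta(K)=2$, $m(K)=2$ and $\mu(K)=n$. For $n\ge6$ this set satisfies the hypothesis of Theorem~\ref{thm:mu}, but not that of Theorem~\ref{thm:AL}.
\end{remark}

All the nonreconstructible sets in \cite[Corollary~2.6]{AL12} have $\mu(K)=1$. This suggests the following question.

\begin{question}
Can the bound $\delta(K)^2+\delta(K)$ in Theorem~\ref{thm:mu} be replaced by an absolute constant?
\end{question}

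\section{Proofs of Theorems~\ref{thm:AL} and~\ref{thm:mu}}\label{sec:proof}

After two elementary lemmas, we bring a supposed counterexample $K,L$ into the position shown in Figure~\ref{fig:position} (Lemma~\ref{lem:position}). Both lower boundaries run from $o$ to a point $t$. That of $\overline L$ starts to rise at once, while that of $\overline K$ first stays horizontal. For a suitable vector $s$ close to $t$, the chord of the lower boundary with vector $s$ therefore starts further to the right for $L$ than for $K$. If $b$ is the vertical unit step, then $g(s)-g(s+b)$ essentially counts the vertical lattice lines to the left of this starting point. Lemma~\ref{lem:ineq} supplies $s$ and the inequalities that make this precise.

Some ingredients are known, and we reprove what we need. Lemma~\ref{lem:faces} is a weak form of \cite[Lemma~3.1]{AL12}, which adapts an argument from \cite{Bia02}. Cramer's rule is used as in \cite[Lemma~3.2]{AL12}, and two adjacent values of the covariogram are also compared in \cite[Lemma~3.3]{AL12}. Our count is a lattice version of Matheron's formula for the gradient of the covariogram in terms of an inscribed parallelogram; see \cite[Theorem~3.1]{AB09}.

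\begin{lemma}\label{lem:faces}
For $K\in\KK$, the function $g_K$ determines $DK$ and, for each $u\in\Z^2\setminus\{o\}$, the unordered pair of numbers $|F(K,u)|$, $|F(K,-u)|$. Hence it determines $m'(K)$, $m''(K)$, $m(K)$, $\mu(K)$, $U(K)\cup U(-K)$ and $\delta(K)$.
\end{lemma}

\begin{proof}
The value $g_K(s)$ is the number of pairs $x,y\in K$ with $x-y=s$. So $DK$ is the support of $g_K$. We have $x-y\in F(DK,u)$ if and only if $x\in F(K,u)$ and $y\in F(K,-u)$. These two sets consist of $n$ and $n'$ consecutive lattice points on parallel lines. Thus $|F(DK,u)|=n+n'-1$, and the maximum of $g_K$ on $F(DK,u)$ is $\min\{n,n'\}$. This determines the pair. By their definitions, the listed quantities depend only on these pairs.
\end{proof}

Let $E(K)$ be the set of primitive vectors parallel to edges of $\overline K$. It is $U(K)\cup U(-K)$ turned through a right angle, so it is determined by $g_K$ and has the same determinants as $U(K)$, up to sign.

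\begin{lemma}\label{lem:delta}
Let $K\in\KK$ and $\delta:=\delta(K)$.
\begin{enumerate}[(a)]
\item If $a,b,e\in E(K)$ are pairwise nonparallel and $e=e_1a+e_2b$, then $|e_1|$, $|e_2|$ and $|e_2/e_1|$ lie in $[1/\delta,\delta]$.
\item If $E(K)$ contains five pairwise nonparallel vectors, then $\delta^2\ge\delta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $e_1=\det(e,b)/\det(a,b)$ and $e_2=\det(a,e)/\det(a,b)$.

For (b), choose $a,b\in E(K)$ with $|\det(a,b)|$ maximal. There are three further directions in $E(K)$, and their vectors satisfy $|e_1|,|e_2|\in[1/\delta,1]$. For two nonparallel ones, $e$ and $e'$, the products $e_1e_2$ and $e_1'e_2'$ have the same sign. Then so do $e_1e_2'$ and $e_2e_1'$, and
\[
 \frac1\delta\le\frac{|\det(e,e')|}{|\det(a,b)|}=|e_1e_2'-e_2e_1'|\le1-\frac1{\delta^2}.\qedhere
\]
\end{proof}

From now on a \emph{face} of a polygon is its intersection with a supporting line, so it is an edge or a vertex. The \emph{length} of a face of $\overline K$ is the number of its lattice points minus one. We shall use coordinates $x=(x_1,x_2)$ with respect to a basis $a,b$ of $\R^2$. The words left, right, top, bottom and slope refer to these coordinates. The term \emph{lattice point} always refers to the original lattice, so lattice points may have nonintegral coordinates.

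\begin{lemma}\label{lem:position}
Let $K,L\in\KK$ satisfy $g_K=g_L$ and $[K]\ne[L]$. Then $E(K)$ contains six pairwise nonparallel vectors. Moreover, there are nonparallel $a,b\in E(K)$, integers $h,v\ge\mu(K)$ and lattice points $q,t$ with the following properties, in the coordinates with $a=(1,0)$ and $b=(0,1)$. Here we allow $K$ and $L$ to be interchanged, reflected, and translated by lattice vectors.
\begin{enumerate}[(i)]
\item One has $q_1\le0\le q_2$ and $t_1\le t_2$. Both $\overline K$ and $\overline L$ have the bounding box $[q_1,t_1]\times[0,t_2+q_2]$, and in both the right face has lower endpoint $t$.
\item The bottom face of $\overline K$ contains $[o,ha]$.
\item The bottom face of $\overline L$ has right endpoint $o$, its left face contains $[q,q+vb]$, and its top face contains $[t+q-ha,t+q]$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
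\begin{scope}
 \draw[dotted] (-1,0) rectangle (3.5,4.3);
 \draw[fill=gray!15] (-1,2.3)--(-1,0.5)--(-0.3,0)--(1.5,0)--(3,2)--(3.5,3.5)--(3.5,3.8)--(2.8,4.3)--(2.5,4.3)--(1,3.8)--cycle;
 \draw[very thick] (0,0)--(1.5,0) (-1,0.8)--(-1,2.3);
 \fill (0,0) circle (2pt) node[below] {$o$};
 \fill (1.5,0) circle (2pt) node[below] {$ha$};
 \fill (3.5,3.5) circle (2pt) node[right] {$t$};
 \fill (-1,0.8) circle (2pt) node[left] {$q$};
 \fill (-1,2.3) circle (2pt) node[left] {$q+vb$};
 \fill (2.5,4.3) circle (2pt) node[above] {$t+q$};
 \node at (1.1,2.1) {$\overline K$};
\end{scope}
\begin{scope}[xshift=7cm]
 \draw[dotted] (-1,0) rectangle (3.5,4.3);
 \draw[fill=gray!15] (-1,2.3)--(-1,0.5)--(-0.3,0)--(0,0)--(2,1.5)--(3.5,3.5)--(3.5,3.8)--(2.8,4.3)--(1,4.3)--(-0.5,3.8)--cycle;
 \draw[very thick] (1,4.3)--(2.5,4.3) (-1,0.8)--(-1,2.3);
 \fill (0,0) circle (2pt) node[below] {$o$};
 \fill (0.8,0.6) circle (2pt) node[below right] {$p$};
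 \fill (3.5,3.5) circle (2pt) node[right] {$t$};
 \fill (-1,0.8) circle (2pt) node[left] {$q$};
 \fill (-1,2.3) circle (2pt) node[left] {$q+vb$};
 \fill (2.5,4.3) circle (2pt) node[above right] {$t+q$};
 \fill (1,4.3) circle (2pt) node[above] {$t+q-ha$};
 \node at (1,2.4) {$\overline L$};
\end{scope}
\end{tikzpicture}
\caption{The position described in Lemma~\ref{lem:position}, and the point $p$ used in Lemma~\ref{lem:ineq}.}
\label{fig:position}
\end{figure}

\begin{proof}
In each lattice direction, $\overline K$ has two opposite faces. By Lemma~\ref{lem:faces}, the two faces of $\overline L$ have the same lengths, possibly on exchanged sides. Call the direction \emph{unbalanced} if the two lengths differ. Call it \emph{kept} if, in addition, the longer face is on the same side in $\overline K$ and $\overline L$, and \emph{flipped} if it is on opposite sides. A convex polygon is determined up to translation by its counterclockwise edge vectors. So $L$ is a translate of $K$ if no direction is flipped, and of $-K$ if no direction is kept. Hence both kinds occur.

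For each unbalanced direction, add the counterclockwise vectors of the two faces of $\overline K$, a vertex contributing $o$. The result is a nonzero vector in that direction. Let $x$ and $x'$ be the sums of these vectors over the kept and the flipped directions, respectively. The boundaries of $\overline K$ and $\overline L$ are closed, so $x+x'=o$ and $x-x'=o$. Thus $x=x'=o$, which requires at least three directions of each kind.

In the cyclic order of the unbalanced directions, some kept direction is adjacent to a flipped one. Let $a,b$ be primitive vectors in these two directions, with signs chosen so that no unbalanced direction has negative slope. For a primitive vector $e$, let $c(e)$ be the length of the shorter face parallel to $e$. Let $A$ be the set of primitive vectors with $e_1\ge0\ge e_2$. Since $DK=DL$, both polygons have the same width $w_1$ and height $w_2$. Define
\[
 q:=-\sum_{e\in A}c(e)\,e,\qquad t:=(w_1+q_1,\;w_2-q_2).
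\]
Interchanging $a$ and $b$ turns $q$ into $(-q_2,-q_1)$ and $t$ into $(t_2,t_1)$. So we may assume $t_1\le t_2$.

In each of the four polygons $\pm\overline K,\pm\overline L$, the longer horizontal face is at the top or the bottom, and the longer vertical face is on the left or the right. A reflection changes both positions, and passing from $K$ to $L$ changes exactly one. Hence all four combinations occur. After reflecting and renaming, both $\overline K$ and $\overline L$ have the longer vertical face on the left, while the longer horizontal face is at the bottom of $\overline K$ and at the top of $\overline L$. Write the two greater lengths as $c(b)+v$ and $c(a)+h$. Then $h,v\ge\mu(K)$.

Translate both sets so that the upper endpoint of the left face is the lattice point $q+vb$. Walk from there down the left face and on to the right endpoint of the bottom face. This walk uses the edges with directions in $A$, and all these directions except $-b$ and $a$ are balanced. So the displacement is $-q-vb+ha$ for $\overline K$ and $-q-vb$ for $\overline L$, and we arrive at $ha$ and $o$, respectively. This gives (ii) and the bounding box.

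In the same way, the walk from the lower endpoint of the right face to the left endpoint of the top face uses the directions in $-A$. Its displacement is $q$ for $\overline K$ and $q-ha$ for $\overline L$. It starts on the line $x_1=t_1$ and ends on the line $x_2=t_2+q_2$, so in both cases it starts at $t$. For $\overline L$ it ends at $t+q-ha$. This completes (i) and (iii).
\end{proof}

In the situation of Lemma~\ref{lem:position}, let $\varphi_K,\varphi_L\colon[q_1,t_1]\to\R$ be the convex functions describing the lower boundaries of $\overline K$ and $\overline L$. Let $\psi$ be the concave function describing the upper boundary of $\overline L$. By Lemma~\ref{lem:delta}(a), all three are Lipschitz with constant $\delta:=\delta(K)$.

For such a function $f$ and a vector $s$ with $s_1\ge0$, put
\[
 f^s(\xi):=f(\xi+s_1)-s_2\qquad(q_1\le\xi\le t_1-s_1).
\]
The graph of $f^s$ is part of the graph of $f$ shifted by $-s$. The difference $f^s-f$ is nondecreasing if $f$ is convex and nonincreasing if $f$ is concave.

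\begin{lemma}\label{lem:ineq}
In the situation of Lemma~\ref{lem:position}, assume $\mu(K)\ge\delta^2+\delta$. Then there is a lattice point $p=(\alpha,\beta)$ with $\alpha\ge0$ such that $s:=t-p-a-b$ satisfies $s_1\ge0$ and
\begin{align}
 \varphi_K^s&\ge\varphi_K+1&&\text{on }[\alpha,\alpha+1],\label{eq:1}\\
 \varphi_L^s&\le\varphi_L&&\text{on }[q_1,\alpha],\label{eq:2}\\
 \psi^s&\le\psi&&\text{on }[q_1,\alpha+1],\label{eq:3}\\
 \psi^s&\ge\varphi_L+1&&\text{on }[q_1,\alpha].\label{eq:4}
\end{align}
\end{lemma}

\begin{proof}
The bounding box contains $q+vb$, so $t_2\ge v\ge\delta$. Follow the lower boundary of $\overline L$ from $o$ to $t$, and let $p=(\alpha,\beta)$ be the first lattice point on it with $\beta\ge\delta$. By Lemma~\ref{lem:delta}(a), all slopes on this arc are at least $1/\delta$. So the preceding lattice point on the arc has second coordinate less than $\delta$ and first coordinate less than $\delta^2$. By the same lemma, the step from there to $p$ increases each coordinate by at most $\delta$. Since Lemma~\ref{lem:delta}(b) gives $v\ge\delta^2+\delta\ge2\delta+1$, we obtain
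\begin{equation}\label{eq:p}
 0\le\alpha<\delta^2+\delta\le h,\qquad\delta\le\beta<2\delta\le v-1.
\end{equation}
From $\varphi_K(h)=0$ and $\varphi_K(t_1)=t_2\ge\delta$ we get $t_1\ge h+1$. Hence
\[
 s_1=t_1-1-\alpha\ge0,\qquad s_2=t_2-1-\beta,
\]
and the functions $f^s$ are defined on $[q_1,\alpha+1]$.

By monotonicity, it suffices to check \eqref{eq:1} and \eqref{eq:2} at $\alpha$, and \eqref{eq:3} at $q_1$. Since $\psi^s-\varphi_L$ is concave, it suffices to check \eqref{eq:4} at $q_1$ and $\alpha$. We use \eqref{eq:p} throughout.

\emph{Inequality~\eqref{eq:1}.} We have $\varphi_K(\alpha)=0$ and $\varphi_K(t_1-1)\ge t_2-\delta$. So $\varphi_K^s(\alpha)\ge1+\beta-\delta\ge\varphi_K(\alpha)+1$.

\emph{Inequality~\eqref{eq:2}.} Convexity on $[0,t_1]$ and $t_1\le t_2$ give $\varphi_L(t_1-1)\le t_2-t_2/t_1\le t_2-1$. So $\varphi_L^s(\alpha)\le\beta=\varphi_L(\alpha)$.

\emph{Inequality~\eqref{eq:3}.} As $\psi\le t_2+q_2$, we have $\psi^s(q_1)\le q_2+1+\beta\le q_2+v\le\psi(q_1)$.

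\emph{Inequality~\eqref{eq:4}.} The point $t+q-\alpha a$ lies in the top face of $\overline L$, and its first coordinate is $q_1+s_1+1$. Hence $\psi(q_1+s_1)\ge t_2+q_2-\delta$. Since $q\in\overline L$, this gives
\[
 \psi^s(q_1)\ge q_2+1+\beta-\delta\ge q_2+1\ge\varphi_L(q_1)+1.
\]
The segment from $t+q-ha$ to $t$ lies in $\overline L$, meets the line $x_1=t_1-1$, and has second coordinate at least $t_2$ throughout. Hence $\psi(t_1-1)\ge t_2$, that is, $\psi^s(\alpha)\ge\beta+1=\varphi_L(\alpha)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
Suppose that $[K]\ne[L]$, and apply Lemmas~\ref{lem:position} and~\ref{lem:ineq}. For any finite lattice set $M$, the values $g_M(s)$ and $g_M(s+b)$ count the points $y$ with $y+s\in M$ that lie in $M$ and in $M+b$, respectively. Therefore
\begin{equation}\label{eq:count}
\begin{split}
 g_M(s)-g_M(s+b)={}&\left|\setcond{y\in M\setminus(M+b)}{y+s\in M}\right|\\
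 &-\left|\setcond{y\in(M+b)\setminus M}{y+s\in M}\right|.
\end{split}
\end{equation}
For $M\in\{K,L\}$, every point $y=(\xi,\eta)$ counted here has $q_1\le\xi\le t_1-s_1=\alpha+1$.

By a \emph{column} we mean a line $x_1=\xi$ that contains lattice points. As $b$ is primitive, the lattice points of a column follow each other in steps of $b$. Let $N$ be the finite number of columns with $q_1\le\xi<\alpha$. The line $x_1=\alpha$ is a further column, because it contains $p$.

Take $M=K$, and let $y$ belong to the first set in \eqref{eq:count}. By lattice-convexity, $y$ is the lowest point of $K$ in its column, and
\[
 \varphi_K^s(\xi)\le\eta<\varphi_K(\xi)+1.
\]
By \eqref{eq:1}, this forces $\xi<\alpha$. Hence $g_K(s)-g_K(s+b)\le N$.

Now take $M=L$. If $y\in L+b$ and $y+s\in L$, then \eqref{eq:3} gives $\varphi_L(\xi)<\eta\le\psi^s(\xi)\le\psi(\xi)$, so $y\in L$. Thus the second set in \eqref{eq:count} is empty. Each of the $N+1$ columns with $q_1\le\xi\le\alpha$ contains a lattice point $y$ with $\varphi_L(\xi)\le\eta<\varphi_L(\xi)+1$. By \eqref{eq:2}, \eqref{eq:4} and \eqref{eq:3},
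\[
 \varphi_L^s(\xi)\le\varphi_L(\xi)\le\eta<\psi^s(\xi)\le\psi(\xi).
\]
So $y\in L$, $y+s\in L$ and $y-b\notin L$, which means that $y$ belongs to the first set in \eqref{eq:count}. Hence $g_L(s)-g_L(s+b)\ge N+1$, contradicting $g_K=g_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AL}]
The first assertion is contained in Lemma~\ref{lem:faces}. For the second, let $|F(K,u)|>|F(K,-u)|$. The difference of these numbers is at least $m'(K)-1$ if $|F(K,-u)|=1$, and at least $m''(K)-1$ otherwise. Thus $\mu(K)\ge m(K)-1\ge\delta(K)^2+\delta(K)$, and Theorem~\ref{thm:mu} applies.
\end{proof}

\end{document}
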